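\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Modular face lattices and Hurwitz's theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convex cone, face lattice, modular, projective space, hermitian matrix, normed algebra}

\begin{abstract}
We give an elementary proof of the theorem of Labardini-Fragoso, Neumann-Coto
and Takane on convex bodies whose faces form a projective space. It shows more:
such a body is affinely equivalent to a section of a cone of hermitian matrices
over $\mathbb{R}$, $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$.
\end{abstract}

\maketitle

\section{Introduction.}

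Place a convex body $C\subset\R^{N}$ in the level set $\tau=1$ of a linear
functional $\tau$ on $V=\R^{N+1}$, and let $K$ be the cone over it. A
\textit{face} of $K$ is a convex subcone $F$ such that $x,y\in K$ and $x+y\in F$
imply $x,y\in F$. These are the cones over the faces of $C$, so $C$ and $K$ have
the same face lattice. Recall that each face is closed and is generated by the
extreme rays in it, and that for each proper face there is a nonzero functional
which is nonnegative on $K$ and vanishes on that face. The smallest face
containing $x\in K$ is
\[
[x]=\{y\in K : x-\varepsilon y\in K\text{ for some }\varepsilon>0\},
\]
and $[x+y]=[x]\vee[y]$. We call $x$ an \textit{extreme vector} if $[x]$ is a ray,
and then we also write $x$ for that ray.

The lattice is \textit{modular} if $(F\vee G)\wedge H=F\vee(G\wedge H)$ for
$F\leq H$, and \textit{irreducible} if it is not a nontrivial direct product. If
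it has both properties and $C$ is not strictly convex, it is the lattice of flats
of a projective space of some dimension $n\geq2$ \cite[Ch.~IV]{Bi}. This is our
hypothesis throughout. The words \textit{point}, \textit{line}, \textit{plane}
and \textit{hyperplane} will refer to the corresponding faces of $K$, and lines in
a real vector space will be called \textit{straight lines}.

\begin{example}
Let $\A$ be $\R$, $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$. In the real vector
space $\Herm_{n+1}(\A)$ of hermitian matrices of order $n+1$, let
$\Herm^{+}_{n+1}(\A)$ be the convex cone generated by the matrices $vv^{*}$,
where $v$ is a column in $\R\times\A^{n}$. For $\A\neq\mathbb{O}$ this is the cone
of positive semidefinite matrices. For $\A=\mathbb{O}$ and $n=2$ it is the cone of
squares of the exceptional Jordan algebra (see \cite[\S3.4]{Bz}). In these cases
the faces form the projective space $\A\mathbb{P}^{n}$ \cite[\S1]{LNT}.
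\end{example}

Barker \cite{Ba} studied modular face lattices in low dimensions.
Labardini-Fragoso, Neumann-Coto and Takane \cite[Theorem 1]{LNT} proved that
$\dim C$ is $5$, $8$, $14$ or $26$ when $n=2$, and that when $n>2$, or the space
is desarguesian, $C$ admits a face-preserving homeomorphism onto a section of
$\Herm_{n+1}^{+}(\A)$ with $\A\neq\mathbb{O}$. They show that the extreme points
form a compact topological projective space, apply Adams' theorem on the Hopf
invariant and Pontryagin's classification of locally compact division rings, and
extend a map of extreme points to $C$ by means of barycenters. We know of no other
proof in the literature.

The proof below needs none of these steps. Modulo the span of one maximal face,
the remaining extreme rays are parametrized by a vector space, and convexity
forces the parametrization to be quadratic (Section 2). The quadratic map
determines a normed algebra, and in the coordinates given by that algebra it is
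$x\mapsto xx^{*}$ (Section 3). This identifies $K$ linearly, so there is no
homeomorphism to construct. Besides basic convexity, the incidence properties of
flats and the spectral theorem over $\R$, $\mathbb{C}$ and $\mathbb{H}$, we use
two textbook results.

\begin{itemize}
\item[(H)] \textit{Hurwitz's theorem} \cite[Ch.~V]{FK}. A finite dimensional real
algebra with identity and a euclidean norm satisfying $|xy|=|x||y|$ is
isometrically isomorphic to $\R$, $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$. Only
the last is not associative, and all four satisfy $(mx)\bar{x}=|x|^{2}m$.

\item[(D)] \textit{Existence of homotheties} \cite[Chs.~2, 3]{BR}. Every
projective space of dimension $n>2$ is desarguesian. In a desarguesian space, if
$o,a,b$ are collinear points outside a hyperplane $H$ and $a,b\neq o$, then some
collineation fixes $o$ and every point of $H$ and takes $a$ to $b$.
\end{itemize}

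The closest work other than \cite{LNT} is the axiomatic study of Veronese
varieties begun by Mazzocca and Melone \cite{MM}. Krauss, Schillewaert and Van
Maldeghem \cite{KSV} and De Schepper and Van Maldeghem \cite{DV} characterize the
Veronese embeddings of planes over quadratic alternative division algebras,
starting from the assumption that the lines are ovoids of a fixed dimension whose
spans meet only in points of the plane. Projecting from the span of a line is a
standard device in that subject, and we borrow it, although we use none of those
results. Lemma \ref{schur} imitates the description of the Schur complement as a
shorted operator \cite{An}, and the form of the cone in Lemma \ref{quadratic} is
familiar from homogeneous cones \cite{Vi}. Reading off an algebra from a partition
of a vector space into subspaces, and associativity from homotheties, comes from
the theory of translation planes \cite{And}.

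\section{Face lattices and quadratic maps.}

We begin by choosing a hyperplane at which $K$ is smooth.

\begin{lemma}\label{smooth}
There are a hyperplane $H$ and a functional $\phi$, nonnegative on $K$, such that
$H=K\cap\ker\phi$ and every $v\in V$ with $\phi(v)>0$ lies in $K+\spn H$.
\end{lemma}

\begin{proof}
Inflate a euclidean ball centered in the interior of $K$ until it touches
$\partial K$ at some $x$. Let $H$ be a maximal proper face containing $x$, and let
$\phi\neq0$ be nonnegative on $K$ and zero on $H$. By maximality
$H=K\cap\ker\phi$. The kernel of $\phi$ is tangent to the ball at $x$. So if
$\phi(v)>0$, then $x+\varepsilon v$ lies in the ball for small $\varepsilon>0$,
and $v\in K-x/\varepsilon$.
\end{proof}

Fix $H$ and $\phi$, and put $U=\spn H=H-H$.

\begin{lemma}\label{schur}
If $\phi(v)>0$, the coset $v+U$ contains exactly one extreme vector $a$, and it
meets $K$ in $a+H$.
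\end{lemma}

\begin{proof}
The coset meets $K$ by Lemma \ref{smooth}; let $y$ be any vector in the
intersection. The set of $h\in H$ with $y-h\in K$ is compact. Choose $h$ in it
with $\tau(h)$ largest, and put $a=y-h$. Then $a\neq0$ and $[a]\wedge H=0$. Since
every line meets $H$, the face $[a]$ is a point. So $y\in a+H$ with $a$ extreme.

If $b$ is also an extreme vector in the coset, then $a+h=b+k$ for some
$h,k\in H$. By compactness we may choose this pair with $\tau(h)$ smallest. The
modular law gives
\[
[h]=([h]\vee a)\wedge H=[a+h]\wedge H=[b+k]\wedge H=([k]\vee b)\wedge H=[k].
\]
So a small positive multiple of $h$ can be subtracted from both $h$ and $k$
without leaving $H$. Minimality forces $h=0$, hence $k=0$ and $a=b$.
\end{proof}

Choose an extreme vector $o$ with $\phi(o)=1$ and a linear complement $W$ of $U$
in $\ker\phi$, so that $V=\R o\oplus W\oplus U$. For $w\in W$ let $\sigma(w)$ be
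the extreme vector in $o+w+U$. Then $\sigma(0)=o$, and $\sigma$ is a bijection
from $W$ to the set of points outside $H$.

\begin{lemma}\label{affine}
(a) If $F$ is a face not contained in $H$, then $\sigma^{-1}(F)$ is an affine
subspace of $W$.

(b) For nonzero $z\in W$, the point
$\pi(z)=(\sigma(w)\vee\sigma(w+z))\wedge H$ does not depend on $w$.

(c) The map $t\mapsto\sigma(w+tz)$ is affine modulo $\spn\pi(z)$, and
$\sigma(z)+\sigma(-z)-2o$ is a nonzero vector of $\pi(z)$.
\end{lemma}

\begin{proof}
For distinct $u,v\in W$ and $0<t<1$, Lemma \ref{schur} gives
\begin{equation}\label{chord}
(1-t)\sigma(u)+t\sigma(v)=\sigma((1-t)u+tv)+h,\qquad h\in H.
\end{equation}
Here $h\neq0$, because the left side is not extreme. The left side lies in the
face $\sigma(u)\vee\sigma(v)$, so both terms on the right do. Thus $\sigma$ takes
any three elements of a straight line to collinear points, which proves (a). Also
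$h$ lies in $(\sigma(u)\vee\sigma(v))\wedge H$, so (c) will follow from (b).

For (b), suppose that the lines $L=\sigma(w)\vee\sigma(w+z)$ and
$L'=\sigma(w')\vee\sigma(w'+z)$ are distinct. By (a), the face $L\vee\sigma(w')$
contains $\sigma(w'+z)$, so $L$ and $L'$ are coplanar and they meet. If they met
at a point $\sigma(v)$, both would also contain $\sigma(v+z)$, again by (a), and
they would coincide. So they meet in $H$.
\end{proof}

For a face $G\leq H$, let $W_{G}$ consist of $0$ and all $z\neq0$ with
$\pi(z)\leq G$.

\begin{lemma}\label{spread}
Each $W_{G}$ is a linear subspace, nonzero if $G\neq0$, and
\[
W_{G\wedge G'}=W_{G}\cap W_{G'},\qquad W_{G\vee G'}=W_{G}+W_{G'}.
\]
\end{lemma}

\begin{proof}
Since $(o\vee G)\wedge H=G$, we have $W_{G}=\sigma^{-1}(o\vee G)$. This is a
subspace by Lemma \ref{affine}(a), and it is nonzero for $G\neq0$ because every
line has at least three points. The formula for meets is clear. For joins, adding
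one point at a time, it suffices to show that $W_{G\vee p}\subset W_{G}+W_{p}$ when
$p$ is a point of $H$ outside $G$. If $z\in W_{G\vee p}$, the line
$\sigma(z)\vee p$ lies in $o\vee G\vee p$, where $o\vee G$ has codimension one. So
it contains a point of $o\vee G$. That point is not $p$, so it is $\sigma(x)$ for
some $x\in W_{G}$, and then $z-x\in W_{p}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{quadratic}
We have $\sigma(w)=o+\ell(w)+Q(w)$, where $\ell$ is linear with
$\ell(w)\in w+U$, and $Q:W\to U$ is a homogeneous quadratic map. For $z\neq0$,
$Q(z)$ is a nonzero vector of $\pi(z)$.
\end{lemma}

\begin{proof}
Fix $w$ and $z\neq0$. As $H$ has more than one point, there is a vector
$u\notin W_{\pi(z)}$. Put $v=z-u$. By Lemma \ref{spread} the rays $\pi(u)$,
$\pi(v)$, $\pi(z)$ are distinct. They are therefore linearly independent, since a
two dimensional cone has only two extreme rays.

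Modulo the span of $\pi(u)$ and $\pi(v)$, the map $(s,t)\mapsto\sigma(w+su+tv)$ is
affine in each variable separately, by Lemma \ref{affine}(c). Setting $s=t$, we
see that $t\mapsto\sigma(w+tz)$ is a polynomial of degree at most $2$ modulo that
span. It is also affine modulo the span of $\pi(z)$. The two spans meet only in
$0$, so $t\mapsto\sigma(w+tz)$ is itself a polynomial of degree at most $2$.

Lagrange interpolation, in one coordinate at a time, now shows that $\sigma$ is a
polynomial map. Restricting to straight lines through $0$ shows that its degree is
at most $2$. Its linear and quadratic parts are
$\ell(w)=\frac12(\sigma(w)-\sigma(-w))$ and
$Q(w)=\frac12(\sigma(w)+\sigma(-w))-o$. The first lies in $w+U$, and Lemma
\ref{affine}(c) applies to the second.
\end{proof}

\section{Face lattices and normed algebras.}

By Lemma \ref{quadratic}, the formula $|w|^{2}=\tau(Q(w))$ defines a euclidean norm
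on $W$. If $p$ is a point of $H$ and $e_{p}$ is its vector with $\tau(e_{p})=1$,
then
\begin{equation}\label{ray}
Q(w)=|w|^{2}e_{p}\qquad\text{for }w\in W_{p}.
\end{equation}
Call a linear map $M$ a \textit{similarity} if $|Mx|=c|x|$ for a constant
$c\geq0$. By Lemma \ref{spread}, $W_{L}=W_{p}\oplus W_{q}$ for any two distinct
points $p,q$ of a line $L\leq H$. In particular all the $W_{p}$ have the same
dimension: given two points of $L$, their subspaces are complementary to that of a
third.

\begin{lemma}\label{similar}
If $p,q,r$ are points of a line $L\leq H$ and $r\neq p,q$, then the projection
$W_{p}\to W_{q}$ along $W_{r}$ is a similarity.
\end{lemma}

\begin{proof}
Take a nonzero functional $\psi$ on $\spn L$ which is nonnegative on $L$ and zero
on $r$. Since $r$ is a maximal proper face of $L$, both $\psi(e_{p})$ and
$\psi(e_{q})$ are positive. The quadratic form $\psi\circ Q$ on $W_{L}$ is
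positive semidefinite and vanishes on $W_{r}$, so it is constant on the cosets of
$W_{r}$. If $x\in W_{p}$ projects to $y\in W_{q}$, then \eqref{ray} gives
$\psi(e_{p})|x|^{2}=\psi(e_{q})|y|^{2}$.
\end{proof}

Let $p\neq q$ be points of $H$. For each point $r\neq q$ of $p\vee q$, the subspace
$W_{r}$ is the graph $\{x+Mx : x\in W_{p}\}$ of a linear map $M:W_{p}\to W_{q}$.
Denote the set of these maps by $\Sigma(p,q)$. It contains $0$, which corresponds
to $r=p$.

\begin{lemma}\label{maps}
$\Sigma(p,q)$ is a vector space of similarities, and for each nonzero $x\in W_{p}$
the evaluation $M\mapsto Mx$ is a bijection from $\Sigma(p,q)$ to $W_{q}$. For each
$M\in\Sigma(p,q)$, the map $x\mapsto x+Mx$ is also a similarity.
\end{lemma}

\begin{proof}
For $x\neq0$ and $y\in W_{q}$, the vector $x+y$ lies in exactly one of the graphs,
so evaluation at $x$ is bijective.

Let $M\neq M'$ have graphs $W_{r}$ and $W_{r'}$. Then $x\mapsto x+Mx$ is the
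projection $W_{p}\to W_{r}$ along $W_{q}$, and $x+Mx\mapsto(M-M')x$ is the
projection $W_{r}\to W_{q}$ along $W_{r'}$. By Lemma \ref{similar} both are
similarities, and hence so is $M-M'$. Comparing with $0$ shows that $M$ and $M'$
are similarities too. Therefore
\[
2\langle Mx,M'x\rangle=|Mx|^{2}+|M'x|^{2}-|(M-M')x|^{2}
\]
is a constant multiple of $|x|^{2}$, and every linear combination of elements of
$\Sigma(p,q)$ is a similarity. So evaluation at $x\neq0$ is injective on the span
of $\Sigma(p,q)$. As it already maps $\Sigma(p,q)$ onto $W_{q}$, this set equals its
span.
\end{proof}

Choose points $p_{1},\dots,p_{n}$ whose join is $H$, and write $W_{i}=W_{p_{i}}$
and $e_{i}=e_{p_{i}}$. By Lemma \ref{spread}, $W=W_{1}\oplus\dots\oplus W_{n}$.

\begin{lemma}\label{algebra}
The spaces $W_{i}$ can be identified, linearly and isometrically, with one algebra
$\A\in\{\R,\mathbb{C},\mathbb{H},\mathbb{O}\}$ in such a way that for all $j<i$ the
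set $\Sigma(p_{j},p_{i})$ consists of the maps $x\mapsto mx$, $m\in\A$. If the
projective space is desarguesian, then $\A\neq\mathbb{O}$.
\end{lemma}

\begin{proof}
Put $\A=W_{1}$. For $i\geq2$, Lemma \ref{maps} provides an isometry
$J_{i}\in\Sigma(p_{1},p_{i})$, which we use to identify $W_{i}$ with $\A$. Choose a
unit vector $1\in\A$. For $m\in\A$ let $M_{m}$ be the element of
$\Sigma(p_{1},p_{2})$ with $M_{m}1=m$, and define $mx=M_{m}x$. By Lemma \ref{maps}
this product is bilinear and $|mx|=|m||x|$. The vector $1$ is a two-sided identity,
because $M_{1}=J_{2}$. So (H) applies, and we are done if the space is a
non-desarguesian plane.

In all other cases the space is desarguesian, by (D). Given a nonzero
$c\in W_{1}$, take a collineation that fixes $o$ and the points of $H$ and sends
$\sigma(1)$ to $\sigma(c)$. Through $\sigma$ it becomes a map $\delta:W\to W$ with
$\delta(0)=0$, such that $u-v\in W_{p}$ implies $\delta u-\delta v\in W_{p}$ for
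every point $p$ of $H$. In particular $\delta$ preserves each $W_{p}$. If
$x\in W_{p}$ and $y\in W_{q}$ with $p\neq q$, then $\delta(x+y)-\delta x-\delta y$
lies in $W_{p}\cap W_{q}=0$. For $M\in\Sigma(p,q)$ it follows that
$\delta x+\delta Mx$ lies in the graph of $M$, that is, $\delta M=M\delta$.

Taking $M=J_{i}$, we see that $\delta$ acts on every $W_{i}$ by the same map
$f:\A\to\A$. Taking $M=M_{m}$ gives $f(mx)=mf(x)$, and $x=1$ gives $f(m)=mc$.
Hence $(mx)c=m(xc)$, and since $c$ was arbitrary, $\A$ is associative. Finally,
every $M\in\Sigma(p_{j},p_{i})$ satisfies $Mc=Mf(1)=f(M1)=(M1)c$. So $M$ is left
multiplication by $M1$, and $M1$ takes every value in $\A$ by Lemma \ref{maps}.
\end{proof}

\begin{theorem}\label{main}
Suppose that the faces of a convex body $C$ form a projective space of dimension
$n\geq2$. Then the cone over $C$ is linearly isomorphic to $\Herm_{n+1}^{+}(\A)$,
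where $\A$ is $\R$, $\mathbb{C}$ or $\mathbb{H}$, or else $\A=\mathbb{O}$ and the
space is a non-desarguesian plane. In particular:

(a) If $n=2$, the dimension of $C$ is $5$, $8$, $14$ or $26$.

(b) If $n>2$ or the space is desarguesian, an affine bijection, and hence a
face-preserving homeomorphism, maps $C$ onto the set of positive semidefinite
matrices of trace $1$ in $\Herm_{n+1}(\A)$, with
$\A\in\{\R,\mathbb{C},\mathbb{H}\}$.
\end{theorem}

\begin{proof}
Identify $W$ with $\A^{n}$ by Lemma \ref{algebra}. Expanding $Q$ and using
\eqref{ray}, we get
\[
Q(x_{1},\dots,x_{n})=\sum_{i}|x_{i}|^{2}e_{i}+\sum_{j<i}B_{ij}(x_{i},x_{j})
\]
with real bilinear maps $B_{ij}:\A\times\A\to U$. Fix $j<i$ and $m\in\A$, and let
$w(x)$ be the vector with $x$ in position $j$, $mx$ in position $i$ and zeros
elsewhere. These vectors all lie in one $W_{r}$, and $|w(x)|=|x||w(1)|$ by Lemma
\ref{maps}. So $Q(w(x))=|x|^{2}Q(w(1))$ by \eqref{ray}. The terms in $e_{i}$ and
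$e_{j}$ cancel, leaving
\[
B_{ij}(mx,x)=|x|^{2}B_{ij}(m,1)=B_{ij}((mx)\bar{x},1).
\]
When $x\neq0$ every $y\in\A$ has the form $mx$, so
$B_{ij}(y,x)=B_{ij}(y\bar{x},1)$ for all $x$ and $y$. In other words
$Q(x)=T(xx^{*})$ for all $x\in\A^{n}$, where $T:\Herm_{n}(\A)\to U$ is the linear map
\[
T(X)=\sum_{i}X_{ii}e_{i}+\sum_{j<i}B_{ij}(X_{ij},1).
\]

The map $T$ is onto, because its image contains every extreme ray of $H$. Suppose
that $T(X)=0$ with $X\neq0$. By the spectral theorem
$X=\sum_{i=1}^{n}\lambda_{i}v_{i}v_{i}^{*}$ with $\sum_{i=1}^{n}v_{i}v_{i}^{*}=I$.
(This includes $\A=\mathbb{O}$, for then $n=2$ and the entries of $X$ lie in a copy
of $\mathbb{C}$.) Multiplying $X$ by a nonzero real number, we may assume that the
largest eigenvalue is $\lambda_{1}=1$. Then
\[
e_{1}+\dots+e_{n}=T(I)=T(I-X)=\sum_{i=2}^{n}(1-\lambda_{i})Q(v_{i}).
\]
The left side generates the face $H$, while the right side lies in a join of $n-1$
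points. This is impossible, so $T$ is bijective.

Since $\ell(x)\in x+U$, it follows that
\[
\Phi\begin{pmatrix}t&x^{*}\\ x&X\end{pmatrix}=to+\ell(x)+T(X)
\]
defines a linear isomorphism $\Phi:\Herm_{n+1}(\A)\to V$. For
$v=(s,x)\in\R\times\A^{n}$ we have $\Phi(vv^{*})=s^{2}o+s\ell(x)+Q(x)$, which is
$s^{2}\sigma(x/s)$ if $s\neq0$ and $Q(x)$ if $s=0$. These vectors fill out exactly
the extreme rays of $K$, so $\Phi$ maps $\Herm_{n+1}^{+}(\A)$ onto $K$.

If $n=2$, then $\dim C=\dim V-1=3\dim\A+2$, which gives (a). In case (b),
$\A\neq\mathbb{O}$ by (D) and Lemma \ref{algebra}, and $\Phi^{-1}$ maps $C$ onto the
section $\tau\circ\Phi=1$ of the positive semidefinite cone. The functional
$\tau\circ\Phi$ is strictly positive on the nonzero elements of that cone, so it is
$Y\mapsto\operatorname{Re}\operatorname{tr}(PY)$ for a positive definite $P$. The
map $Y\mapsto P^{1/2}YP^{1/2}$ takes this section to the one of trace $1$.
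\end{proof}

Theorem \ref{main} also settles the two questions at the end of the arXiv version
of \cite{LNT}. Every convex body whose faces form a projective space of dimension
at least $2$ is projectively equivalent to a section of a hermitian cone, and two
bodies of the same dimension whose faces form projective planes define isomorphic
planes.

\begin{thebibliography}{99}

\bibitem{An} W. N. Anderson, Jr., \textit{Shorted operators}, SIAM J. Appl. Math.
20 (1971), 520--525.

\bibitem{And} J. Andr\'{e}, \textit{\"{U}ber nicht-Desarguessche Ebenen mit
transitiver Translationsgruppe}, Math. Z. 60 (1954), 156--186.

\bibitem{Bz} J. C. Baez, \textit{The octonions}, Bull. Amer. Math. Soc. 39 (2002),
145--205.

\bibitem{Ba} G. P. Barker, \textit{Modular face lattices: low-dimensional cases},
Rocky Mountain J. Math. 11 (1981), 435--439.

\bibitem{BR} A. Beutelspacher and U. Rosenbaum, \textit{Projective Geometry: From
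Foundations to Applications}, Cambridge University Press, 1998.

\bibitem{Bi} G. Birkhoff, \textit{Lattice Theory}, 3rd ed., American Mathematical
Society, 1967.

\bibitem{DV} A. De Schepper and H. Van Maldeghem, \textit{Veronese representation
of projective Hjelmslev planes over some quadratic alternative algebras},
arXiv:2001.03395.

\bibitem{FK} J. Faraut and A. Kor\'{a}nyi, \textit{Analysis on Symmetric Cones},
Oxford University Press, 1994.

\bibitem{KSV} O. Krauss, J. Schillewaert and H. Van Maldeghem, \textit{Veronesean
representations of Moufang planes}, Michigan Math. J. 64 (2015), 819--847.

\bibitem{LNT} D. Labardini-Fragoso, M. Neumann-Coto and M. Takane, \textit{Cones
and convex bodies with modular face lattices}, Proc. Amer. Math. Soc. 140 (2012),
4337--4350. Our references follow the numbering of arXiv:0903.0643.

\bibitem{MM} F. Mazzocca and N. Melone, \textit{Caps and Veronese varieties in
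projective Galois spaces}, Discrete Math. 48 (1984), 243--252.

\bibitem{Vi} E. B. Vinberg, \textit{The theory of convex homogeneous cones}, Trans.
Moscow Math. Soc. 12 (1963), 340--403.

\end{thebibliography}

\end{document}
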